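# Elimination over cubic extensions: exponentially many APN functions in odd dimension, and almost quadratically many semifields of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the first exponential lower bound on the number of CCZ-inequivalent APN functions in odd dimension. It holds in every dimension $n\ge15$ divisible by 3. We also prove that, for every odd prime $p$, there are at least $N^{2-o(1)}$ non-isotopic semifields of order $N$ for infinitely many powers $N$ of $p$. The best previous bound was sublinear in $N$.

## 1. Introduction

Bracken, Byrne, Markin and McGuire [1] prove that certain quadrinomials on a cubic extension are APN by an elimination argument. Their operators $L_\theta$ are, up to a factor, twisted traces $z\mapsto\operatorname{Tr}(\gamma z)$. Two such operators kill two groups of terms, whatever the values of certain free coefficients, and an equation over the subfield remains. We apply this idea to counting APN functions. We also count semifields, using a lift that involves a similar elimination. In both, the point is that the freedom left by the elimination produces many inequivalent objects.

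### APN functions

Kaspers and Zhou [2] proved that the number of CCZ-inequivalent APN functions on $\mathbb F_2^n$ grows exponentially for even $n$. Göloğlu and Kölsch [3] found a second exponential family, also for even $n$. The first open problem in [2, §6] asks for a lower bound when $n$ is odd. To my knowledge, the bounds available for infinitely many odd $n$ are at most linear in $n$. They come from families such as the power functions and the triprojective functions [4, 5].

**Theorem 1.** *For every $m\ge5$, the functions (1) below form exactly*
$$\varphi(m)\Big(1+\frac1m\sum_{d\mid m}\varphi(d)\,2^{m/d}\Big)\;>\;\frac{\varphi(m)}m\,2^m$$
*CCZ-classes of quadratic APN functions on $\mathbb F_2^{3m}$.*

This answers the problem of Kaspers and Zhou, with an exponential bound, in all odd dimensions $n\ge 15$ divisible by 3. Quadratic APN functions in odd dimension are almost bent, so it also gives exponentially many inequivalent almost bent functions. It says nothing about $n$ coprime to 6.

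### Semifields

Let $S(N)$ be the number of isotopy classes of semifields of order $N$. By Albert's theorem, this is the number of semifield planes of order $N$ up to isomorphism.

Kantor [6] asked whether $S(N)$ grows superpolynomially. Kantor and Williams [7] proved that it does for suitable even $N$. For odd $N$, Göloğlu and Kölsch [8] obtained about $N^{2/3}$ classes when $N$ is a sixth power. In November 2026, Kölsch, Santonastaso and Zhou [9] cite this as the best known bound and stress that it is "not even linear".

**Theorem 2.** *Let $p$ be an odd prime, $j\ge1$ and $N=p^n$.*

*(a) If $n=2\cdot3^j$, then $S(N)\ge N^2/(p^6n^4)$.*

*(b) If $2\cdot3^j$ divides $n$, then $S(N)\ge N^{\,2-3/(2\cdot3^j)}/(p^{27}n^4)$.*

In particular, for fixed $p$, the exponent $2/3$ improves to at least $3/2$ along all multiples $n$ of 6. Kantor's superpolynomial question remains open for odd order.

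## 2. APN functions

### 2.1 The family

Let $K=\mathbb F_{2^m}$ with $m\ge5$, and let $V=K^3$. Let $\sigma$ generate $\operatorname{Aut}K$. Let $T$ be a $\sigma$-semilinear bijection of $V$ that is *irreducible*, meaning that its only invariant $K$-subspaces are $0$ and $V$.

We use the standard classification of such maps (see [10, Ch. 1] and [9, §2.2]). For a monic irreducible $f\ne Y$ in $\mathbb F_2[Y]$,
$$K[X;\sigma]/(f(X^m))\cong M_m(\mathbb F_{2^{\deg f}}).$$
This ring has a unique simple module, of $K$-dimension $\deg f$. Thus, for each $\sigma$, there are exactly two $GL_3(K)$-conjugacy classes of maps $T$. They are distinguished by the minimal polynomial $f_T$ of $T^m$ over $\mathbb F_2$, which is one of the two irreducible cubics.

Write $\times$ for the cross product, and put $x^\#=(x_2x_3,x_3x_1,x_1x_2)$. For $v,w\in K$ with $vw\ne1$, define
$$F_{T,v,w}(x)=x\times Tx+v\,x^\#+w\,(Tx)^\#. \tag{1}$$
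Its polarization $F(x+a)+F(x)+F(a)$ is
$$B_{T,v,w}(x,a)=x\times(va+Ta)+Tx\times(a+wTa). \tag{2}$$

This is a geometric form of the quadrinomials of [1]. On $\mathbb F_{2^{3m}}$, the map $x^{2^m}a+xa^{2^m}$ is the cross product up to a linear bijection. The second family of [11] has the same shape, and $v=w=0$ gives the triprojective functions of [4]. I claim no novelty for the APN property. The classification is what is new.

**Lemma 3.** *$F_{T,v,w}$ is APN.*

*Proof.* Let $a\ne0$. By irreducibility, $a,Ta,T^2a$ is a basis. Since $vw\ne1$, the vectors $y=va+Ta$ and $z=a+wTa$ span the plane $\Pi=\langle a,Ta\rangle$.

Suppose $x\times y+Tx\times z=0$. Taking dot products with $z$ and with $y$ gives $x\in\Pi$ and $Tx\in\Pi$. These are the two eliminations of [1].

Write $x=\lambda a+\mu Ta$. The condition $Tx\in\Pi$ forces $\mu=0$. The equation becomes $(\lambda+\lambda^\sigma)\,a\times Ta=0$, so $\lambda\in\mathbb F_2$. ∎

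By Yoshiara's theorem [12], quadratic APN functions are CCZ-equivalent if and only if they are EA-equivalent. For their polarizations, this means that
$$B'(Px,Pa)=R\,B(x,a) \tag{3}$$
for some additive bijections $P,R$ of $V$.

The method of [3] restricts $P$ by using a large cyclic group of scalar automorphisms. That group is absent when $(v,w)\ne(0,0)$. We instead recover $K$ from ranks over an algebraic closure.

### 2.2 Every equivalence is semilinear

Let $\Omega$ be an algebraic closure of $K$. Identify
$$\bar V=V\otimes_{\mathbb F_2}\Omega=\bigoplus_{i\in\mathbb Z/m}V_i,\qquad V_i=\Omega^3,$$
by $x\otimes c\mapsto(cx^{\sigma^i})_i$. The $V_i$ are the common eigenspaces of the scalars in $K$, so only their numbering depends on $\sigma$. From now on, $x_i$ denotes the component of $x$ in $V_i$.

Write $Tx=Mx^\sigma$, and let $M_i,v_i,w_i$ be the images of $M,v,w$ under $\sigma^i$. The $\Omega$-bilinear extension of (2) is
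$$\bar B(x,a)_i=x_i\times y_i+(M_ix_{i+1})\times z_i, \tag{4}$$
where
$$y_i=v_ia_i+M_ia_{i+1},\qquad z_i=a_i+w_iM_ia_{i+1}.$$

**Lemma 4.** *The map $x\mapsto\bar B(x,a)$ has rank at most 4 if and only if $a\in\bigcup_iV_i$.*

*Proof.* Call (4) *row $i$*. It has two blocks, acting on $x_i$ and $x_{i+1}$. Each nonzero block has rank 2. Since $v_iw_i\ne1$, row $i$ vanishes exactly when $a_i=a_{i+1}=0$.

If $0\neq a\in V_i$, only rows $i-1$ and $i$ are nonzero. In each, $y$ and $z$ are proportional, so each has rank 2.

Now suppose that $a$ has at least two nonzero components. We show that the rank is at least 6.

*Case 1: two consecutive components vanish.* Shift the indices so that $a_{-1}=a_0=0$ and $a_1\ne0$. Let $l\le m-2$ be the largest index with $a_l\ne0$. Then $l\ge2$, and both $y_0$ and $z_l$ are nonzero. Among rows $0,1,l$, the variable $x_0$ occurs only in row 0, and $x_{l+1}$ occurs only in row $l$. Row 1 is nonzero. These three rows therefore have rank at least 6.

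*Case 2: every row is nonzero.* If all $y_i\ne0$, restrict rows $0,1,2$ to the variables $x_0,x_1,x_2$. The result is block triangular with nonzero diagonal blocks. If some $y_i=0$, then rows $i,i+2,i+4$ involve disjoint sets of variables, because $m\ge5$. Either way, the rank is at least 6. ∎

**Corollary 5.** *If (3) holds for two members of the family, then $P$ is $K$-semilinear.*

*Proof.* By Lemma 4, the extension of $P$ to $\bar V$ preserves $\bigcup V_i$. Since $\Omega$ is infinite, it permutes the $V_i$. It therefore normalizes the algebra of maps that are scalar on every $V_i$.

That algebra is $K\otimes\Omega$, and its intersection with $\operatorname{End}_{\mathbb F_2}(V)$ is $K$. Hence $P$ normalizes $K$. ∎

### 2.3 Proof of Theorem 1

The following three changes of parameters preserve the equivalence class.

* **(E1)** $(T,v,w)\mapsto(PTP^{-1},v^\rho,w^\rho)$, where $Px=Gx^\rho$ is a semilinear bijection. This follows from $Px\times Pa=\det(G)\,G^{-\mathsf T}(x\times a)^\rho$.
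* **(E2)** $(T,v,w)\mapsto(T,\mu v,\mu^{-1}w)$, where $\mu\in K^*$. By Hilbert's Theorem 90, $\mu=\lambda/\lambda^\sigma$ for some $\lambda$. Then $B_{T,v,w}(\lambda x,\lambda a)=\lambda\lambda^\sigma B_{T,\mu v,\mu^{-1}w}(x,a)$.
* **(E3)** $(T,v,w)\mapsto(T^{-1},w,v)$. Indeed, $F_{T^{-1},w,v}(Tx)=F_{T,v,w}(x)$.

We show that these generate all equivalences. Suppose that $(T,v,w)$ and $(T',v',w')$ give equivalent functions, with automorphisms $\sigma$ and $\sigma'$. By Corollary 5 and (E1), we may assume $P=1$ in (3).

Write $R=\sum_{\rho\in\operatorname{Aut}K}R_\rho$, with each $R_\rho$ being $\rho$-semilinear. Substitute $(\lambda x,\kappa a)$ for $(x,a)$. The functions $(\lambda,\kappa)\mapsto\lambda^\rho\kappa^{\rho'}$ are linearly independent over $K$, so we may compare coefficients.

Since $\sigma^2\ne1$, the coefficient of $\lambda^\rho\kappa^{\rho\sigma}$ on the right of (3) is $R_\rho(x\times Ta)$. On the left it is zero unless $(\rho,\rho\sigma)$ is $(1,\sigma')$ or $(\sigma',1)$. The vectors $x\times Ta$ fill $V$. Hence $R_\rho\ne0$ implies
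$$(\rho,\sigma')=(1,\sigma)\quad\text{or}\quad(\rho,\sigma')=(\sigma^{-1},\sigma^{-1}).$$

In particular, $\sigma'=\sigma^{\pm1}$. Applying (E3) at the outset if necessary, we may assume $\sigma'=\sigma$. Then $R$ is $K$-linear, and comparison of coefficients gives
$$R(x\times Ta)=x\times T'a,\qquad vR(x\times a)=v'\,x\times a,\qquad wR(Tx\times Ta)=w'\,T'x\times T'a.$$

Putting $x=Ta$ in the first equation shows that $T'a$ is proportional to $Ta$ for every $a$. The linear map $T'T^{-1}$ is therefore a scalar $\mu$. It follows that $R=\mu$, $v'=\mu v$ and $w'=\mu^{-1}w$. By Hilbert's Theorem 90, $\mu T$ is conjugate to $T$ by a scalar. So the two triples are related by (E1) and (E2).

It remains to count. Under (E1) and (E2), a class is specified by $(\sigma,f_T)$ together with the orbit of $(v,w)$ under the maps
$$(v,w)\mapsto(\mu v^\rho,\mu^{-1}w^\rho).$$
There are three orbits with $vw=0$. The others correspond, through $vw$, to the Galois orbits on $K\setminus\mathbb F_2$. By Burnside's lemma, there are $\frac1m\sum_{d\mid m}\varphi(d)2^{m/d}-2$ of these.

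There are $2\varphi(m)$ pairs $(\sigma,f_T)$. Finally, (E3) pairs off the resulting classes without fixed points, since $\sigma\ne\sigma^{-1}$. This gives the stated number. ∎

## 3. Semifields

We lift semifields through a cubic extension, proving nonsingularity by two successive eliminations, and then iterate.

Iteration along a tower of fields goes back to Hiramine, Matsumoto and Oyama [13] (see also Kantor [14]) and to [7]. The paper [9] gives a lift using skew polynomials. The new ingredients here are a larger family of cubic lifts and the way they are counted. We count subgroups of matrices at every level and divide by isotopy only once, at the top.

### 3.1 Spread sets

For a finite field $E$ of odd characteristic $p$, put $H=M_2(E)$ and $Q=\det$. Let $b$ be the symmetric bilinear form with $b(h,h)=Q(h)$. Then $(H,Q)$ is the hyperbolic quadratic space of dimension 4.

We use the following standard facts over a field of odd order $r$ (see [15]).

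* All anisotropic quadratic planes are isometric, and each has $2(r+1)$ isometries.
* The hyperbolic 4-space contains $r^2(r-1)^2/2$ anisotropic planes. Their orthogonal complements are anisotropic.

A *spread set* is an **additive** subgroup $U\subset H$ of order $|E|^2$ such that $Q(u)\ne0$ for every nonzero $u\in U$. Let $a(|E|)$ be the number of spread sets. In particular,
$$a(p)=p^2(p-1)^2/2. \tag{5}$$

Any additive bijection $x\mapsto u_x$ from $E^2$ to $U$ defines a presemifield $x*y=u_xy$, and every presemifield is isotopic to a semifield. Two spread sets give isotopic presemifields exactly when $U'=CUD$ for additive bijections $C,D$ of $E^2$.

**Lemma 6.** *If $|E|=p^{n/2}$, then*
$$S(p^n)\ge\frac{(p-1)\,a(|E|)}{(n/2)\,|E|^7}.$$

*Proof.* This is the usual nucleus argument. Let $\mathcal Z(U)$ be the ring of additive endomorphisms of $E^2$ that commute with all $u^{-1}u'$, where $u,u'\in U$ and $u\ne0$. These maps send any nonzero vector to every vector. By the theorems of Schur and Wedderburn, $\mathcal Z(U)$ is a field. It contains $E$.

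If $U'=CUD$, then $\mathcal Z(U')=D^{-1}\mathcal Z(U)D$. A finite field has at most one subfield of each order, so $D$ normalizes $E$ and is semilinear. Then $C$ is semilinear for the inverse automorphism.

There are $(n/2)|GL_2(E)|^2$ such pairs $(C,D)$. The pairs $(cC\lambda^{-1},\lambda D)$, with $c\in\mathbb F_p^*$ and $\lambda\in E^*$, all give the same $U'$. So one isotopy class contains at most $(n/2)|E|^7/(p-1)$ spread sets. ∎

### 3.2 The cubic lift

**Proposition 7.** *For every odd prime power $q$,*
$$a(q^3)\ge q^{22}\,a(q)/24.$$

Let $k=\mathbb F_q$ and $E=\mathbb F_{q^3}$. A *frame* consists of $k$-subspaces $\Gamma_1\subset\Gamma_2\subset E$ of dimensions 1 and 2, together with two-dimensional $k$-subspaces $X,Y\subset H$, such that
$$b(X,Y)=0,\qquad Q(X\setminus0)\subset\Gamma_1\setminus0,\qquad Q(Y\setminus0)\subset\Gamma_2\setminus\Gamma_1.$$

The proposition follows from the next three steps.

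**Step 1. Each frame produces $a(q)$ spread sets.**

Choose $\gamma$ so that $\Gamma_2$ is the kernel of $z\mapsto\operatorname{Tr}_{E/k}(\gamma z)$. The form $Q_\gamma=\operatorname{Tr}_{E/k}(\gamma Q)$ is nondegenerate on the 12-dimensional $k$-space $H$. It is hyperbolic, because it vanishes on any totally singular $E$-plane.

The 4-dimensional space $R=X\oplus Y$ is totally singular for $Q_\gamma$. Its perpendicular space is
$$R^+=\{h\in H:b(h,R)\subset\Gamma_2\}.$$
By Witt's theorem, $R^+/R$ is hyperbolic of dimension 4 over $k$. It is therefore isometric to $(M_2(k),\det)$.

Choose any of the $a(q)$ spread sets in $R^+/R$, and let $U\subset R^+$ be its preimage. Then $|U|=q^6$. Applying the twisted trace gives
$$\{u\in U:Q(u)\in\Gamma_2\}=R. \tag{6}$$
For $x\in X$ and $y\in Y$, reducing $Q(x+y)=Q(x)+Q(y)$ modulo $\Gamma_1$ gives
$$\{u\in R:Q(u)\in\Gamma_1\}=X. \tag{7}$$
Since $Q$ has no nontrivial zero on $X$, the group $U$ is a spread set.

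**Step 2. There are at least $q^{22}/4$ frames.**

There are $(q^2+q+1)(q+1)$ flags $\Gamma_1\subset\Gamma_2$. Fix one, and write $\Gamma_1=ck$ and $\Gamma_2=c(k+k\theta)$. Then $1,\theta,\theta^2$ is a basis of $E/k$.

Let $\varepsilon$ be a nonsquare in $k$. The form $\nu(s,t)=s^2-\varepsilon t^2$ is anisotropic over both $k$ and $E$.

*Choice of $X$.* Choose an anisotropic $E$-plane $H_1\subset H$ and a basis of it in which $Q=c\nu$. Let $X$ be the $k$-span of this basis. Each $H_1$ has $2(q^3+1)$ such bases, and each $X$ arises from $2(q+1)$ of them. This gives
$$\tfrac12q^6(q^3-1)^2(q^2-q+1)$$
choices of $X$.

*Choice of $Y$.* Let $A$ be any binary quadratic form over $k$ such that $\theta\nu+A$ is anisotropic over $E$. Choose a basis of $H_1^\perp$ in which $Q=c(\theta\nu+A)$, and let $Y$ be its $k$-span. This completes a frame. The coefficients of $A$ are free parameters that the elimination (7) removes.

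We count the admissible $A$. Write the Gram matrix of $\theta\nu+A$ uniquely as
$$\begin{pmatrix}\theta+\alpha+\beta&\varepsilon\delta\\ \varepsilon\delta&-\varepsilon(\theta+\alpha-\beta)\end{pmatrix},\qquad\alpha,\beta,\delta\in k.$$
Minus its determinant is $\varepsilon\big((\theta+\alpha)^2-\nu(\beta,\delta)\big)$. So $A$ is admissible exactly when $(\theta+\alpha)^2-\nu(\beta,\delta)$ is a nonzero square in $E$.

As $(\alpha,t)$ runs over $k^2$, the element $(\theta+\alpha)^2-t$ runs once through $\theta^2+k\theta+k$. The $\theta^2$-coefficient of $(z_0+z_1\theta+z_2\theta^2)^2$ has the form
$$z_1^2+z_2\big(2z_0+\ell(z_1,z_2)\big)$$
with $\ell$ linear. It equals 1 for $q(q-1)$ triples with $z_2\ne0$, and for $2q$ triples with $z_2=0$.

Hence exactly $(q^2+q)/2$ pairs $(\alpha,t)$ give squares. They include all $q$ pairs with $t=0$. The form $\nu$ represents 0 once and each nonzero $t$ exactly $q+1$ times. The number of admissible $A$ is therefore
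$$q+(q+1)\frac{q^2-q}2=\frac{q^3+q}2.$$

Each $A$ gives $2(q^3+1)$ bases, and a basis determines $A$. Each resulting $Y$ arises from $2(q+1)$ bases, namely those in which the $\theta$-coefficient of $Q/c$ is $\nu$. So there are $\frac12(q^3+q)(q^2-q+1)$ choices of $Y$.

Multiplying the three counts gives at least
$$\tfrac14\,q^7(q^3-1)^2(q^3+1)(q^2+1)(q^4+q^2+1)\ \ge\ \tfrac14\,q^{22}$$
frames. The inequality follows from $(1-q^{-3})(1+q^{-2})>1$.

**Step 3. A spread set arises from at most six frames.**

Fix a frame producing $U$. Note that
$$b(R,U)\subset\Gamma_2,\qquad b(X,R)\subset\Gamma_1,\qquad Y=\{r\in R:b(r,X)=0\}.$$
Together with (6) and (7), this shows that $U,\Gamma_1,\Gamma_2$ determine the frame.

Call $(\Lambda,Z)$ *special* if $\Lambda\subset\Gamma_2$ is a one-dimensional $k$-space, $Z\subset R$ is a $k$-space of dimension at least 2, and $b(Z,R)\subset\Lambda$.

If $\Lambda=\Gamma_1$, then $Z=X$ by (7). Otherwise $b(Z,X)\subset\Lambda\cap\Gamma_1=0$, so $Z=Y$. In both cases $\dim Z=2$, and $Q(Z)$ spans $\Lambda$. There are thus at most two special pairs.

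Consider another frame producing $U$, marked with primes. If $\Gamma_2'=\Gamma_2$, then $R'=R$ and $(\Gamma_1',X')$ is special. So each $\Gamma_2$ occurs in at most two frames producing $U$.

If $\Gamma_2'\ne\Gamma_2$, then $|R\cap R'|\ge q^8/|U|=q^2$, and so $(\Gamma_2\cap\Gamma_2',R\cap R')$ is special. In particular, $\dim(R\cap R')=2$ and $R+R'=U$.

Finally, suppose that two distinct spaces $\Gamma_2',\Gamma_2''$, both different from $\Gamma_2$, meet $\Gamma_2$ in the same $\Lambda$. Then $b(R,R')$ and $b(R,R'')$ both lie in $\Lambda$. The preceding paragraph, applied to these two frames, gives $U=R'+R''$. Hence $Q(R)\subset\Lambda$, which is false.

So there are at most three possible spaces $\Gamma_2$, and at most six frames. This proves Proposition 7. ∎

### 3.3 A starting bound over any field

Part (a) of Theorem 2 starts from (5). For part (b), we count spread sets of the classical cyclic semifields.

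**Lemma 8.** *If $q=p^e$, then $a(q)\ge q^8/p^{28}$.*

*Proof.* Since $a(q)\ge1$, we may assume $e\ge4$. Put $d=\lceil e/2\rceil$ and $d'=\lfloor e/2\rfloor$. At least $q/2$ elements $\theta$ generate $\mathbb F_q$ over $\mathbb F_p$. For each of them, put
$$P_c=\langle1,\theta,\dots,\theta^{c-1}\rangle_{\mathbb F_p},\qquad U_\theta=P_d\oplus P_d\oplus P_{d'}\oplus P_{d'}\subset\mathbb F_q^4.$$
Then $|U_\theta|=q^2$. With $\varepsilon$ a nonsquare in $\mathbb F_p$, define
$$Q_\theta=(x_1^2-\varepsilon x_2^2)+\theta(x_3^2-\varepsilon x_4^2).$$
This form has square determinant, so it is hyperbolic.

On $U_\theta$, its two summands are polynomials in $\theta$ of degree less than $e$. Each is nonzero unless its two arguments vanish. When nonzero, they have even and odd degree respectively. Thus $Q_\theta$ has no nontrivial zero on $U_\theta$.

Compose one isometry onto $M_2(\mathbb F_q)$ with the maps $h\mapsto ChD$ and $h\mapsto Ch^{\mathsf T}D$, where $C,D\in GL_2(q)$. This gives $2|GL_2(q)||SL_2(q)|\ge q^7$ linear bijections $g$ for which $gU_\theta$ is a spread set. We bound the number of pairs $(\eta,g')$ with $g'U_\eta=gU_\theta$.

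*Choices of $\eta$.* The space $\{u\in U_\eta:\eta u\in U_\eta\}$ has codimension 4 in $U_\eta$. Therefore $\{u\in U_\theta:\eta u\in U_\theta\}$ has codimension 4 in $U_\theta$. For some $c\in\{d,d'\}$, the space $W=\{z\in P_c:\eta z\in P_c\}$ consequently has dimension at least $c-1\ge1$.

Each nonzero element of $W$ gives an equation $\eta f(\theta)=h(\theta)$ with $\deg f,\deg h<c$. Since $2c-2<e$, cross-multiplication shows that the rational function $h/f$ is the same for all of them. Let $\Delta$ be the larger of the degrees of its numerator and denominator in lowest terms. Then $\dim W\le c-\Delta$, so $\Delta\le1$. Thus $\eta$ lies in the $PGL_2(p)$-orbit of $\theta$, which leaves fewer than $p^3$ choices.

*Choices of $g'$.* For fixed $\eta$, any two choices differ by an $\mathbb F_q$-linear map preserving $U_\eta$. Such a map preserves
$$\{u:\ u,\eta u,\dots,\eta^{d'-1}u\in U_\eta\}.$$
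This set has at most $p^6$ elements and contains the four standard basis vectors. There are therefore at most $p^{24}$ such maps.

Altogether, $a(q)\ge q^8/(2p^{27})\ge q^8/p^{28}$. ∎

### 3.4 Proof of Theorem 2

Write $m=3^j$, $n=2me$ and $q=p^e$, so that $N=q^{2m}$. Applying Proposition 7 a total of $j$ times gives
$$a(q^m)\ge24^{-j}\,q^{22(1+3+\dots+3^{j-1})}\,a(q)\ge m^{-3}\,q^{11(m-1)}\,a(q).$$
By Lemma 6,
$$S(N)\ge\frac{16(p-1)\,q^{4m-11}\,a(q)}{n^4}.$$

If $e=1$, then (5) gives
$$S(N)\ge\frac{8(p-1)^3p^{2n-9}}{n^4}\ge\frac{N^2}{p^6n^4}.$$
For arbitrary $e$, Lemma 8 gives
$$S(N)\ge\frac{q^{4m-3}}{p^{27}n^4}=\frac{N^{2-3/(2m)}}{p^{27}n^4}.$$
This proves both parts. ∎
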